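\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Intermittency for PAM driven by rough fractional noise]{Intermittency for the parabolic Anderson model driven by rough fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the Feynman-Kac solution of
$$
\partial_t u(t,x)=\kappa\boldsymbol{\Delta}u(t,x)+u(t,x)\,\partial_tW(t,x),\qquad x\in\Z^d,\ t\ge0,
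$$
where the $W(\cdot,x)$ are independent fractional Brownian motions with Hurst parameter $H<1/2$. Let $\lambda_0$ be its almost sure Lyapunov exponent and $\lambda_1,\lambda_2,\dots$ its moment exponents. The noise has no power at frequency zero, and power counting suggests that fast diffusion averages it out as soon as $d>4H$. We prove that the critical dimension is instead two, for every $H<1/2$. For $d\le2$ and every $\kappa>0$ we have $\lambda_0<\lambda_1<\lambda_2<\cdots$, and the solution is localized. For $d\ge3$ any finite number of the exponents coincide when $\kappa$ is large. For $d=1$ and $H<1/4$ the gaps are of exact order $\kappa^{1-8H}$ as $\kappa\to\infty$. In particular, when $H<1/8$ fast diffusion makes the intermittency arbitrarily strong.
\end{abstract}

\maketitle

\section{Introduction}

The parabolic Anderson model (PAM) with fractional noise is the equation
\begin{equation}\label{pam}
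\partial_t u(t,x)=\kappa\boldsymbol{\Delta}u(t,x)+u(t,x)\,\partial_tW(t,x),\qquad u(0,\cdot)=u_o,
\end{equation}
on $\Z^d$. Here $\kappa\boldsymbol\Delta$ generates the simple random walk $X$ with jump rate $\kappa>0$, and the $W(\cdot,x)$ are independent fractional Brownian motions with Hurst parameter $H$. Kalbasi and Mountford \cite{KM} showed that the solutions with mollified noise converge to
\begin{equation}\label{fk}
u(t,x)=\bE^x\Bigl[u_o(X_t)\exp\int_0^tW(\mathrm ds,X_{t-s})\Bigr],
\end{equation}
where $\bE^x$ averages over the walk started at $x$. We take \eqref{fk} as the definition of $u$.

The central question about the PAM is whether it is intermittent, that is, whether each moment is carried by rare peaks which the lower moments do not see. Write $\bE=\bE^0$ and
$$
Z_t=\bE\exp\int_0^tW(\mathrm ds,X_s).
$$
By time reversal, $Z_t$ is the total mass of $u(t,\cdot)$ when $u_o=\delta_0$, and it has the law of $u(t,x)$ when $u_o\equiv1$. The Lyapunov exponents are
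$$
\lambda_0=\lim_{t\to\infty}\frac1t\log Z_t,\qquad
\lambda_p=\lim_{t\to\infty}\frac1{pt}\log\E Z_t^p\quad(p=1,2,\dots).
$$
They are nondecreasing in $p$, and \emph{full intermittency} means $\lambda_1<\lambda_2<\cdots$. For $H=1/2$, Carmona and Molchanov \cite{CM} proved that this holds for all $\kappa$ if and only if $d\le2$. For $H>1/2$ the path with no jumps already gives $\lambda_1=\infty$. We treat the remaining range, and assume $0<H<1/2$ throughout. In this range the limit $\lambda_0$ exists almost surely and in $\mathcal L^1$, and is finite and deterministic, by a theorem of Kalbasi, Mountford and Viens \cite{KMV}. The other limits exist by subadditivity (Section \ref{s:prelim}).

For $H<1/2$ the noise is negatively correlated and its covariance integrates to zero. Times of order $t$ contribute a variance of order $t^{2H-d/2}$ to the part of $Z_t$ that is linear in $W$. This suggests that weak noise is irrelevant when $d>4H$, so always when $d=2$, and for $H<1/4$ when $d=1$. Our main result shows that it is not.

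\begin{thm}\label{t:main}
Let $0<H<1/2$.
\begin{itemize}
\item[(a)] If $d\le2$, then $\lambda_0<\lambda_1<\lambda_2<\cdots$ for every $\kappa>0$.
\item[(b)] If $d\ge3$ and $p\ge1$, then $\lambda_0=\lambda_1=\dots=\lambda_p$ for all sufficiently large $\kappa$.
\end{itemize}
\end{thm}

For directed polymers the inequality $\lambda_0<\lambda_1$ is called very strong disorder. It forces a positive fraction of the mass onto a single site.

\begin{thm}\label{t:loc}
Let $d\le2$, $\kappa>0$ and $u_o=\delta_0$. Then
$$
\liminf_{t\to\infty}\frac1t\int_0^t\E\Bigl[\frac{\max_xu(s,x)}{\sum_xu(s,x)}\Bigr]\mathrm ds>0.
$$
\end{thm}

In dimension one we find the size of the gaps in the whole range where power counting predicts none.

\begin{thm}\label{t:rate}
Let $d=1$, $H<1/4$ and $p\in\{0,1,2,\dots\}$. There are constants $c,C>0$ such that for all large $\kappa$
$$
c\,\kappa^{1-8H}\le\lambda_{p+1}-\lambda_p\le C\,\kappa^{1-8H}.
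$$
The lower bound holds for all $H<3/8$.
\end{thm}

Thus the gaps diverge as $\kappa\to\infty$ if $H<1/8$. For a walk of rate one and noise of strength $\beta$, they are of order $\beta^8$, against $\beta^4$ in an independent Gaussian environment \cite{Lacoin}. We do not determine their order when $d=2$ or $H\ge1/4$.

For polymers in independent environments, very strong disorder at all temperatures is due to Comets and Vargas \cite{CV} for $d=1$ and to Lacoin \cite{Lacoin} for $d=2$, and the link with localization to \cite{CH,CSY}. The recent sharp results \cite{BN,BC} also use independence in time. Polymers whose time correlations have finite range or decay exponentially are studied for $d\ge3$ in \cite{GRZ,Chen}. For $H<1/2$, Chen, Hu, Kalbasi and Nualart \cite{CHKN} proved intermittency on $\R^d$, but their lower bound requires a spatial covariance that does not decay. The mechanism behind our results is that the \emph{square} of the noise does have power at frequency zero. The emergence of white noise from the second chaos was found, in weak coupling limits of the KPZ equation with spatially rough noise, by Hairer \cite{Hairer} and by Gerencs\'er and Toninelli \cite{GT}.

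The main difficulty in Theorem \ref{t:main}(a) is that averaging over $W$ produces a self-repelling walk with polynomial memory. Lacoin's quadratic test requires this walk to be at most diffusive. The lace expansion gives diffusivity for such walks when the repulsion is weak \cite{HHS}, but we have no small parameter. We argue by contradiction, and deduce a diffusive bound from the failure of the theorem itself. For this we borrow three ideas from self-avoiding walks, all found in \cite{MS}: the insertion of patterns, the differential inequality for the susceptibility, and the cutting of a walk at its maximum.

Section \ref{s:prelim} describes the covariance and the tests that we apply to the noise. Section \ref{s:setting} reduces Theorem \ref{t:main}(a) to three propositions, which are proved in Sections \ref{s:traps}, \ref{s:conf} and \ref{s:detect}. Section \ref{s:loc} proves Theorem \ref{t:loc}, and Section \ref{s:fast} proves Theorems \ref{t:main}(b) and \ref{t:rate}.

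\section{Preliminaries}\label{s:prelim}

By self-similarity we may let the walk jump at rate one and multiply the noise by $\beta=\kappa^{-H}$. This divides every exponent by $\kappa$, and we use this normalization from now on. Constants $c,C>0$ may change from line to line. Until Section \ref{s:fast} they depend only on $d,H,\beta$, unless we say otherwise.

Put $a=H(1-2H)$. We use a representation of the noise in the style of Takenaka \cite{Tak}. With independent white noises $B_x$ on $\{s<r\}$, set
$$
\mathbf W(g)=\sqrt a\sum_x\iint_{s<r}\bigl(g(s,x)-g(r,x)\bigr)(r-s)^{H-1}B_x(\mathrm ds,\mathrm dr),
$$
and $\langle g,g'\rangle=\E\,\mathbf W(g)\mathbf W(g')$. Since $a\iint_{J\times J^c}|r-s|^{2H-2}=|J|^{2H}$ for every bounded interval $J$, the processes $W(t,x)=\mathbf W(\one_{[0,t]\times\{x\}})$ have the required law. The same computation gives
\begin{equation}\label{kJ}
\langle\one_{J\times\{x\}},g\rangle=\int k_J(s)g(s,x)\,\mathrm ds,\qquad
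\int_Jk_J=-\int_{J^c}k_J=|J|^{2H},
\end{equation}
where $k_J\ge0$ on $J$ and $k_J\le0$ off $J$.

A \emph{path} is a right-continuous nearest-neighbour trajectory $\omega:[0,t]\to\Z^d$. Let $g_\omega$ be the indicator of its graph, and put
$$
\cE(\omega)=\beta\mathbf W(g_\omega),\qquad Q(\omega,\omega')=\beta^2\langle g_\omega,g_{\omega'}\rangle,\qquad Q(\omega)=Q(\omega,\omega).
$$
We write $\cE_t=\cE(X|_{[0,t]})$, so that $Z_t=\bE e^{\cE_t}$. If $\omega$ is cut into consecutive pieces $\omega^l$, then
\begin{equation}\label{cut}
\tfrac12Q(\omega)=\sum_l\tfrac12Q(\omega^l)-I,\qquad
I=a\beta^2\iint(r-s)^{2H-2}\one_{\{\omega_s=\omega_r\}}\,\mathrm ds\,\mathrm dr,
\end{equation}
where the integral runs over $s<r$ in different pieces. For two consecutive pieces we write $I(\omega,\omega')$. If one of them has duration $t$, then
\begin{equation}\label{Ibound}
0\le I(\omega,\omega')\le\tfrac12\beta^2t^{2H}.
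\end{equation}
Cutting a path of duration $t$ at its $N_t$ jumps gives
\begin{equation}\label{Qbound}
Q(\omega)\le\beta^2(N_t+1+t).
\end{equation}
By Jensen's inequality, $Z_t$ therefore has all positive and negative moments. In the Gaussian formula for $\E Z_{s+t}^p$, drop the negative covariances between $[0,s]$ and $[s,s+t]$ and apply H\"older's inequality. This gives $\E Z_{s+t}^p\le\E Z_s^p\,\E Z_t^p$. So $\lambda_p\in[0,\infty)$ exists for $p\ge1$, and
\begin{equation}\label{fekete}
\E\bar Z_t^p\ge e^{p(\lambda_p-\lambda_1)t},\qquad\text{where }\bar Z_t=e^{-\lambda_1t}Z_t.
\end{equation}
The Cauchy-Schwarz inequality gives, for $p\ge2$,
\begin{equation}\label{convex}
(p+1)(\lambda_{p+1}-\lambda_p)\ge(p-1)(\lambda_p-\lambda_{p-1}).
\end{equation}

We now describe the trace that a path leaves in the noise. For $k\in\Z$ and $x\in\Z^d$ let
$$
\xi_{k,x}=c_H\iint_{[k-1,k]\times[k,k+1]}(r-s)^{1-H}B_x(\mathrm ds,\mathrm dr),
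$$
with $c_H$ chosen to make these independent Gaussian variables standard. Let $\eta_{k,x}=1$ if $|\xi_{k,x}|$ exceeds its median, and $\eta_{k,x}=-1$ otherwise. Under $\mathrm d\PP_\omega=e^{\cE(\omega)-Q(\omega)/2}\mathrm d\PP$ the $\xi_{k,x}$ remain independent, and are shifted by
$$
f_{k,x}=\beta c_H\sqrt a\Bigl(\int_{k-1}^kg_\omega(s,x)\,\mathrm ds-\int_k^{k+1}g_\omega(s,x)\,\mathrm ds\Bigr).
$$
The mean $\mu_{k,x}$ of $\eta_{k,x}$ under $\PP_\omega$ is comparable to $f_{k,x}^2\wedge1$. Call a jump \emph{isolated} if the holding times before and after it are both at least $2$. If $k$ is the integer nearest to the time of such a jump, and $x$ is either of its two sites, then $|f_{k,x}|\ge\beta c_H\sqrt a/2$. Hence
\begin{equation}\label{mu}
\mu_{k,x}\ge0,\qquad\sum_x\mu_{k,x}\le C,\qquad
\mu_{k,x}\ge\mu_0:=c(\beta^2\wedge1)\ \text{ at these points}.
\end{equation}
We call $(k,\omega_k)$ the \emph{mark} of the isolated jump. Different marks have different times $k$.

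Let $d\le2$, and tile $\R\times\Z^d$ by a grid of congruent boxes, called \emph{cells}. A \emph{test} is a rule that flags each cell or not, according to the signs $\eta$ in that cell and in the cells touching it. It has \emph{level} $\varepsilon^3$ if each cell is flagged with $\PP$-probability at most $\varepsilon^3$. The next lemma rests on a standard bound for greedy lattice animals, see \cite{Martin}.

\begin{lem}\label{l:test}
There is an absolute constant $C_1$ with the following property. Consider a test of level $\varepsilon^3\le1$, and let $N\ge1/\varepsilon$. Say that a path $\omega$ from the origin is \emph{caught} if its graph meets at most $N$ cells, and at least $C_1\varepsilon N$ of them are flagged with $\PP_\omega$-probability at least $1/2$. Then there is an event $G$ such that $\PP(G^c)\le e^{-\varepsilon N}$, and $\PP_\omega(G)\le e^{-\varepsilon N}$ for every caught $\omega$.
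\end{lem}

\begin{proof}
Let $L=\lceil1/\varepsilon\rceil$, and group the cells into blocks of side $L$. A connected set of at most $N$ cells, containing the cell of the origin, can be traversed in $2N$ steps. Record the current block every $L$ steps. This shows that the set lies in one of at most $e^{CN/L}$ sets $U$, each with at most $CL^2N$ cells.

Flags of cells with congruent indices modulo $3$ are independent, and there are at most $27$ classes. By H\"older's inequality, the number $F_U$ of flags in $U$ satisfies $\E e^{F_U/27}\le e^{\varepsilon^3|U|}\le e^{C\varepsilon N}$. So for a large absolute constant $C_0$, the event $G=\{\max_UF_U\le C_0\varepsilon N\}$ satisfies the first bound. For a caught path, at least $C_1\varepsilon N/27$ of the cells in the definition lie in one class. Their flags are independent under $\PP_\omega$. Hoeffding's inequality gives the second bound if $C_1$ is large.
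\end{proof}

\section{Setting}\label{s:setting}

In Sections \ref{s:setting}--\ref{s:detect} we assume $d\le2$. Since only jumps leave a trace, we measure time by the number of jumps.

Let $\Omega_n$ be the set of nearest-neighbour \emph{walks} $S=(S_0,\dots,S_n)$ with $S_0=0$. Write $|S|=n$ for the length, $S\circ S'$ for concatenation, and $S_i^*=S_{n-i}-S_n$ for reversal. Pieces of a walk are always translated to start at $0$. Let $\sigma_n$ be the $n$-th jump time of $X$. For $A\subset\Omega_n$ put
$$
Y_n(A)=\bE\bigl[e^{\cE_{\sigma_n}-\lambda_1\sigma_n};\,(X_{\sigma_i})_{i\le n}\in A\bigr],\qquad m(A)=\E Y_n(A),\qquad m_n=m(\Omega_n).
$$
If $(S,u)$ denotes the path that spends time $u_i$ at $S_i$ for $0\le i<n$, then
$$
m(S)=(2d)^{-n}\int_{\R_+^n}\exp\Bigl(\tfrac12Q\bigl((S,u)\bigr)-(1+\lambda_1)\sum_iu_i\Bigr)\mathrm du .
$$
Let $\mathbf U_S$ be the probability law of $u$ proportional to this integrand. We will use the compensation formula
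\begin{equation}\label{comp}
\sum_{n\ge1}\bE\bigl[e^{\cE_{\sigma_n}-\lambda_1\sigma_n}h(\sigma_n)\bigr]=\int_0^\infty\bar Z_t\,h(t)\,\mathrm dt,\qquad h\ge0.
\end{equation}

\begin{lem}\label{l:basic}
\begin{itemize}
\item[(i)] Under $\mathbf U_S$, the conditional density of any $u_i$ given the others lies between $ce^{-Cu}$ and $Ce^{-u/2}$.
\item[(ii)] If $S=S^1\circ\dots\circ S^k$, then
\begin{equation}\label{quasi}
e^{-CJ}\prod_lm(S^l)\le m(S)\le\prod_lm(S^l),\qquad J=\sum(j-i)^{2H-2}\one_{\{S_i=S_j\}}.
\end{equation}
The sum runs over $i<j<|S|$ in different pieces, each index being assigned to the piece that contains the step following it.
\item[(iii)] For any single step $e$, both $m(S\circ e)$ and $m(S^*)$ lie between $c\,m(S)$ and $C\,m(S)$.
\item[(iv)] $1\le m_n=e^{o(n)}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Apply \eqref{cut} to the $i$-th holding interval and the parts of the path before and after it. When $u_i$ goes from $0$ to $u$, the interval contributes $\beta^2u^{2H}/2$ to $Q/2$, and its interaction with each outer part is bounded by \eqref{Ibound}. The interaction between the outer parts decreases by at most
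$$
a\beta^2\iint_{\R_+^2}\bigl[(s+r)^{2H-2}-(s+r+u)^{2H-2}\bigr]\mathrm ds\,\mathrm dr=\tfrac12\beta^2u^{2H}.
$$
So $Q/2$ changes by at most $\beta^2u^{2H}$. This proves (i), since $2H<1$.

(ii) The upper bound follows from $I\ge0$. By Jensen's inequality, the lower bound follows if $I$ has mean at most $CJ$ under $\bigotimes_l\mathbf U_{S^l}$. The holding intervals $i<j$ interact only if $S_i=S_j$. Their interaction is then at most
$$
\beta^2\min\bigl(u_i^{2H},\,u_iu_jD^{2H-2}\bigr),\qquad D=u_{i+1}+\dots+u_{j-1}.
$$
By (i), for a small $\delta$ the event $D\le\delta(j-i)$ has probability at most $Ce^{-c(j-i)}$. Using (i) again, the mean interaction is at most $C(j-i)^{2H-2}$.

(iii) For $S\circ e$ we have $J\le\sum_{k\ge1}k^{2H-2}<\infty$. Moreover $m(S\circ e)=m(S^*\circ e)$ by time reversal.

(iv) By (ii), $\gamma=\lim n^{-1}\log m_n$ exists and $m_n\ge e^{\gamma n}$. Take expectations in \eqref{comp}. With $h=1$, \eqref{fekete} gives $\sum m_n=\infty$, so $\gamma\ge0$. With $h(t)=e^{-\varepsilon t}$, (i) and Jensen's inequality give $\sum m_ne^{-C\varepsilon n}<\infty$ for every $\varepsilon>0$. So $\gamma\le0$.
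\end{proof}

By (i) we have $\mathbf U_S[e^{\sigma_n/4}]\le C^n$, and the number of isolated jumps dominates a binomial variable. So there is a constant $K$ such that, for large $n$ and all $S\in\Omega_n$,
\begin{equation}\label{regular}
\mathbf U_S\bigl[e^{\sigma_n/8};\sigma_n>Kn\bigr]\le e^{-2n},\qquad
\mathbf U_S(\text{fewer than }cn\text{ marks})\le e^{-cn}.
\end{equation}

\begin{dfn}
A sequence of sets $A_n\subset\Omega_n$ is \emph{negligible} if there are $\alpha>0$ and events $G_n$ such that
$\PP(G_n^c)+\E[Y_n(A_n);G_n]\le e^{-\alpha n}$ for all large $n$.
\end{dfn}

Finite unions of negligible sequences are negligible. So is any sequence whose weights $m(A_n)$ decay exponentially. Moreover
$$
\E[Y_n(A_n);G]=\sum_{S\in A_n}m(S)\int\PP_{(S,u)}(G)\,\mathbf U_S(\mathrm du).
$$
With Lemmas \ref{l:test} and \ref{l:basic}(iv), this gives a criterion. Fix a test, and let $N$ be a fixed multiple of $n$. If, uniformly in $S\in A_n$, the path $(S,u)$ is caught except with exponentially small $\mathbf U_S$-probability, then $(A_n)$ is negligible.

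\begin{lem}\label{l:gap}
If $(\Omega_n)$ is negligible, then $\lambda_0<\lambda_1<\lambda_2<\cdots$.
\end{lem}

\begin{proof}
By the Borel-Cantelli lemma, almost surely $Y_n(\Omega_n)\le e^{-\alpha n/2}$ for large $n$. Take $h(t)=e^{\varepsilon t}$ in \eqref{comp}, with $0<\varepsilon<\min(1/8,\alpha/(2K))$. The contribution of $\sigma_n\le Kn$ is almost surely finite. That of $\sigma_n>Kn$ has finite mean by \eqref{regular}. So $\int e^{\varepsilon t}\bar Z_t\,\mathrm dt<\infty$, and $\lambda_0\le\lambda_1-\varepsilon$.

Next, \eqref{regular}, \eqref{comp} with $h=\one_{[0,Kn]}$, and the Cauchy-Schwarz inequality give, for large $n$,
$$
1\le m_n\le e^{-n}+e^{-\alpha n}+e^{-\alpha n/2}\int_0^{Kn}\|\bar Z_t\|_{\mathcal L^2}\,\mathrm dt.
$$
Hence $\lambda_2-\lambda_1\ge\alpha/(2K)$. The remaining inequalities follow from \eqref{convex}.
\end{proof}

\begin{dfn}
Let $r\ge0$, let $\tau\ge1$ be an integer, and let $V:\Z^d\to[0,1]$ satisfy $\tau\|V\|_2^2\le r$. The set of walks of any finite length
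$$
\cT=\Bigl\{S:\ \sum_{i=0}^{\tau\wedge|S|}V(S_i)\ge r\Bigr\}
$$
is called an \emph{$r$-trap of range $\tau$}. A walk $S\in\Omega_n$ is \emph{$(b,\tau)$-confined} if it can be cut into at most $1+n/\tau$ pieces of diameter at most $b\sqrt\tau$.
\end{dfn}

\begin{prop}\label{p:traps}
If $(\Omega_n)$ is not negligible, there are $C,c_1>0$ such that, for all integers $t\ge0$ and all $r$-traps $\cT$,
\begin{equation}\label{trapbound}
m(\cT\cap\Omega_t)\le C(1+t)^3e^{-c_1r}.
\end{equation}
\end{prop}

\begin{prop}\label{p:conf}
If \eqref{trapbound} holds, there is $b$ such that, for every $\tau\ge1$, the weight of the walks in $\Omega_n$ that are not $(b,\tau)$-confined decays exponentially in $n$.
\end{prop}

\begin{prop}\label{p:detect}
For every $b$ there is a finite set of scales $\tau$ such that the walks that are $(b,\tau)$-confined at all these scales form a negligible sequence.
\end{prop}

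\begin{proof}[Proof of Theorem \ref{t:main}(a)]
If $(\Omega_n)$ were not negligible, the three propositions would express it as a finite union of negligible sequences. So it is negligible, and Lemma \ref{l:gap} applies.
\end{proof}

\section{Weight of traps}\label{s:traps}

We first bound the cost of gluing independent walks. For a law $P$ on finite walks, let $P^*$ be its image under reversal, and put
$$
\ell^P_\tau(x)=E_P\,\#\{0\le i\le\tau\wedge|S|:S_i=x\},\qquad
\Gamma(P)=\sum_{\tau\ge1}\tau^{2H-3}\|\ell_\tau^P\|_2^2.
$$

\begin{lem}\label{l:glue}
Concatenate independent pieces with laws $P_1,\dots,P_k$, and let $J$ be as in \eqref{quasi}.
\begin{itemize}
\item[(i)] If $k=2$, then $EJ\le C\Gamma(P_1^*)+C\Gamma(P_2)$.
\item[(ii)] Suppose the lengths are deterministic, and the pieces form consecutive triples, each of total length $T\ge1$. Then $EJ\le C\sum_l\bigl(\Gamma(P_l)+\Gamma(P_l^*)\bigr)$.
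\end{itemize}
\end{lem}

\begin{proof}
We have $J\le C\sum_\tau\tau^{2H-3}J_\tau$, where $J_\tau$ counts the pairs $i<j\le i+\tau$ in different pieces with $S_i=S_j$. Take two pieces $l<l'$ and condition on the pieces between them. If these have total displacement $y$, the mean contribution of $l,l'$ to $J_\tau$ is at most
$$
\sum_x\ell_\tau^{P_l^*}(x)\,\ell_\tau^{P_{l'}}(x-y)\le\|\ell_\tau^{P_l^*}\|_2^2+\|\ell_\tau^{P_{l'}}\|_2^2 .
$$
This proves (i). In (ii), each piece is within $\tau$ steps of at most $C(1+\tau/T)$ others. For $\tau\ge T$ we have $\ell_\tau=\ell_T$, and
$\sum_{\tau\ge T}\tau^{2H-3}(\tau/T)\le C\sum_{\tau\ge T}\tau^{2H-3}$ because $H<1/2$.
\end{proof}

\begin{lem}\label{l:gamma}
Fix $c_1>0$ and let $L\ge1$. If $P(\cT)\le\tau^5e^{L-c_1r}$ for every $r$-trap $\cT$ of range $\tau$, then $\Gamma(P)\le CL^{2H}$.
\end{lem}

\begin{proof}
Let $O_\tau=\|\ell^P_\tau\|_2^2/\tau\le4\tau$ and $V=\ell_\tau^P/(2\tau)\le1$. Then $\tau\|V\|_2^2=O_\tau/4$, while $\sum_{i\le\tau\wedge|S|}V(S_i)$ has mean $O_\tau/2$. Therefore
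$$
\frac{O_\tau}2\le\frac{O_\tau}4+\int_{O_\tau/4}^\infty\min\bigl(1,\tau^5e^{L-c_1r}\bigr)\mathrm dr\le\frac{O_\tau}4+C(L+\log\tau).
$$
It follows that $\Gamma(P)\le C\sum_\tau\tau^{2H-2}\min(\tau,L+\log\tau)\le CL^{2H}$.
\end{proof}

This bound is sublinear in $L$, which will let us close two self-referential estimates. We next show that a walk which is often trapped can be seen in the noise.

\begin{lem}\label{l:first}
There are $C_2,c_1>0$ with the following property. Let $\cT$ be an $r$-trap of range $\tau$, and put $q=C_2\tau^3e^{-2c_1r}$. Let $A_n$ be the set of $S\in\Omega_n$ such that $(S_{i+j}-S_i)_{0\le j\le\tau}\in\cT$ for at least $qn$ indices $i$. Then $(A_n)$ is negligible.
\end{lem}

\begin{proof}
We choose $c_1$ first and $C_2$ last. Since $A_n$ is empty when $q>1$, we may assume that $r$ exceeds any given constant and that $\varepsilon:=\tau e^{-2c_1r}\le1$. We may also assume that $V$ vanishes outside $[-\tau,\tau]^d$.

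Let $S\in A_n$. Select at least $qn/\tau$ trapped pieces that have no step in common. For such a piece, starting at $i$, we have
$$
\Sigma:=\sum_{j=0}^{\tau-2}V(S_{i+j}-S_i)\ge r-2\ge r/2.
$$
Let $\Sigma'\le\Sigma$ be the sum restricted to those $j$ with $u_{i+j},u_{i+j+1}\ge2$. Condition on the holding times outside the piece. By Lemma \ref{l:basic}(i), $\Sigma'$ has mean at least $2\delta\Sigma$ for a constant $\delta>0$. Hence $\Sigma'\ge\delta r/2$ with probability at least $\delta$. For a large constant integer $K'$, the piece lasts at most $T=K'\tau$ with probability at least $1-\delta/2$. Call the piece \emph{good} if both events occur.

Except with exponentially small probability, there are at least $cqn/\tau$ good pieces and $\sigma_n\le Kn$. Use cells of duration $T$ and side $\tau$. A good piece lasts at least $4$, so the good pieces start in at least $cqn/\tau^2=cC_2\varepsilon n$ different cells. The graph meets at most $N=(K+2)n$ cells.

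Flag the cell $[lT,(l+1)T)\times D$ if, for some $y\in D$,
$$
\sum_{lT\le k<(l+2)T}\ \sum_xV(x-y)\,\eta_{k,x}\ge\mu_0\delta r/4 .
$$
The squared coefficients sum to at most $2K'r$. By Hoeffding's inequality, for a small constant $c_1$ the $\PP$-probability of a flag is at most $\tau^2e^{-6c_1r}\le\varepsilon^3$. If a good piece starts in the cell at the site $y$, then by \eqref{mu} the sum has $\PP_{(S,u)}$-mean at least $\mu_0\delta r/2$. The cell is then flagged with probability at least $1-e^{-6c_1r}\ge1/2$. So the path is caught if $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:traps}]
For a law $P$ on $\Omega_t$ write
$$
h(P)=\sum_SP(S)\log\frac{P(S)}{m(S)}\ge-\log m_t .
$$

\textbf{Step I: A stationary walk that avoids traps.}
We construct laws $\nu_t$ on $\Omega_t$ such that every $s$-step piece of $\nu_t$ has law $\nu_s$, and such that for $t\ge1$ and every $r$-trap of range $\tau$
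\begin{equation}\label{nu}
h(\nu_t)\le0,\qquad\nu_t(\cT)\le C_2(\tau\wedge t)^3e^{-2c_1r}.
\end{equation}
It is enough to prove the second bound for $t=\tau$. Indeed, the case $t>\tau$ then follows from consistency, and for $t<\tau$ the trap agrees on $\Omega_t$ with an $r$-trap of range $t$. Since each $\Omega_\tau$ is finite, a countable list of traps suffices.

Let $B_n^j$ be the union of the sets $A_n$ of Lemma \ref{l:first} for the first $j$ traps in the list. For fixed $j$ this sequence is negligible, while $(\Omega_n)$ is not. So we can choose $n=n_j\ge j$ with $m(\Omega_n\setminus B_n^j)\ge e^{-n/j}$. The law $P_j=m(\cdot\mid\Omega_n\setminus B_n^j)$ satisfies $h(P_j)\le n/j$. Let $\nu_t^j$ be the law under $P_j$ of a $t$-step piece with uniformly chosen starting index. Along a subsequence, $\nu_t^j\to\nu_t$ for all $t$. The limits are consistent and satisfy the second bound in \eqref{nu}.

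Now cut the walk at the times congruent to $i$ modulo $t$. By the upper bound in \eqref{quasi} and the subadditivity of Shannon entropy, $h(P_j)$ is at least the sum of the values of $h$ on the laws of the pieces. Sum over $0\le i<t$ and use the convexity of $h$. This gives
$$
(n-t+1)\,h(\nu_t^j)\le t\Bigl(\frac nj+2\max_{s\le t}\log m_s\Bigr),
$$
so $h(\nu_t)\le0$.

The set $\{S\in\Omega_\tau:S^*\in\cT\}$ is covered by $(2\tau+1)^d$ traps with the same $r$, one for each value of $S_\tau$. Hence $\nu_t^*(\cT)\le9C_2\tau^5e^{-2c_1r}$. By Lemma \ref{l:gamma},
\begin{equation}\label{nugamma}
\sup_t\bigl(\Gamma(\nu_t)+\Gamma(\nu_t^*)\bigr)\le C.
\end{equation}

\textbf{Step II: Inserting a pattern.}
Let $t\ge1$, let $A\subset\Omega_t$ be nonempty, and put $P=m(\cdot\mid A)$ and $\Gamma_A=\Gamma(P)+\Gamma(P^*)$. We claim that
\begin{equation}\label{insert}
m(A)\le C\,\nu_t(A)\,e^{C\Gamma_A}.
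\end{equation}
Let $k\ge1$ be an integer with $k\nu_t(A)\le1$. Divide a walk of length $nkt$ into $n$ blocks, each made of $k$ slots of length $t$. Let $F_l$ be the number of slots in block $l$ whose piece lies in $A$. For $\mathbf j\in\{1,\dots,k\}^n$, let $A_{\mathbf j}$ be the set of walks whose piece in slot $j_l$ of block $l$ lies in $A$ for every $l$. A walk belongs to exactly $\prod_lF_l$ of these sets, so
$$
m_{nkt}\ge\sum_{\mathbf j}\ \sum_{S\in A_{\mathbf j}}\frac{m(S)}{\prod_lF_l(S)} .
$$
Fix $\mathbf j$. Let $\Pi$ be the law with independent blocks, in which block $l$ consists of independent pieces with laws $\nu_{(j_l-1)t}$, $P$ and $\nu_{(k-j_l)t}$. It is supported on $A_{\mathbf j}$, and $E_\Pi F_l\le1+k\nu_t(A)\le2$. By Jensen's inequality, the logarithm of the inner sum is at least
$$
E_\Pi\log\frac{m(S)}{\Pi(S)}-n\log2\ \ge\ n\log m(A)-CE_\Pi J-n\log2.
$$
Here we used \eqref{quasi} and $h(\nu_s)\le0$. By Lemma \ref{l:glue}(ii) and \eqref{nugamma}, $E_\Pi J\le Cn(1+\Gamma_A)$. Thus
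$$
m_{nkt}\ge\bigl(c\,k\,m(A)e^{-C\Gamma_A}\bigr)^n.
$$
By Lemma \ref{l:basic}(iv), the quantity in brackets is at most $1$. Taking $k$ as large as possible proves \eqref{insert}.

\textbf{Step III: Closing the estimate.}
The case $t=0$ of \eqref{trapbound} is trivial, so fix $t\ge1$. Let $D\ge1$ be the smallest number such that $m(\cT\cap\Omega_t)\le De^{-c_1r}$ for all $r$ and all $r$-traps. It is finite, because the set is empty when $r>t+1$.

Let $A=\cT\cap\Omega_t$ be nonempty. By Lemma \ref{l:basic}(iii), both $P$ and $P^*$ satisfy the hypothesis of Lemma \ref{l:gamma} with $L=\log(CD/m(A))\ge1$. Since $2H<1$, we get $e^{C\Gamma_A}\le Ce^L$. Then \eqref{insert} and \eqref{nu} give
$$
m(A)^2\le CD\,t^3e^{-2c_1r}.
$$
Hence $D^2\le CDt^3$, which proves \eqref{trapbound}.
\end{proof}

\section{Confinement}\label{s:conf}

In this section we assume \eqref{trapbound} and prove Proposition \ref{p:conf}. Let $D\ge1$. Say that a law $P$ on finite walks is \emph{$D$-dominated} if, for all $\tau\ge1$ and all walks $S'$ with $|S'|\le\tau$,
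$$
P\bigl((S_i)_{i\le\tau\wedge|S|}=S'\bigr)\le D\tau\,m(S').
$$
Summing \eqref{trapbound} over $t\le\tau$ gives $P(\cT)\le CD\tau^5e^{-c_1r}$ for such a law. By Lemma \ref{l:gamma},
\begin{equation}\label{dom}
\Gamma(P)\le C(1+\log D)^{2H}.
\end{equation}

For $e^{-1}\le z<1$, give each finite walk the weight $w(S)=z^{|S|}m(S)$. The total weight $\chi=\sum_{n\ge0}m_nz^n$ is finite. If $P=w(\cdot\mid A)$ and $P'=w(\cdot\mid A')$, then \eqref{quasi}, Jensen's inequality and Lemma \ref{l:glue}(i) give
\begin{equation}\label{two}
\sum_{S\in A,\,S'\in A'}w(S\circ S')\ge w(A)\,w(A')\,e^{-C\Gamma(P^*)-C\Gamma(P')}.
\end{equation}
All constants below are independent of $z$.

\textbf{Step I: The susceptibility.}
By Lemma \ref{l:basic}(ii) and (iii), the law $w/\chi$ and its reversal are $C$-dominated. Apply \eqref{two} with $A=A'$ the set of all walks. This gives
$$
\frac{\mathrm d}{\mathrm dz}(z\chi)=\sum_n(n+1)m_nz^n\ge c\chi^2\ge c(z\chi)^2 .
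$$
Integrating the derivative of $1/(z\chi)$ from $z$ to $1$, we obtain
\begin{equation}\label{chi}
\chi\le C/(1-z).
\end{equation}

\textbf{Step II: First passage weights.}
Call the first coordinate of a site its height. Let $\cA_k$ be the set of walks that reach height $k$ for the first time at their last step, with $\cA_0=\Omega_0$. Put
$$
g_k=w(\cA_k),\qquad\bar g=\sup_{k\ge0}g_k\in[1,\chi],\qquad P_k=w(\cdot\mid\cA_k).
$$
We claim that $P_k^*$ is $(C\bar g^2/g_k)$-dominated. For $|S'|<\tau$ the required bound follows from Lemma \ref{l:basic}(iii). For $|S'|=\tau$, we are prescribing the last $\tau$ steps of a walk in $\cA_k$. The remaining initial part stays below height $k$, and ends at a prescribed height $k-y$ with $1\le y\le\tau$.

Cut this initial part when it first attains its maximal height $j$. There are at most $y$ possible values of $j$. The first piece lies in $\cA_j$. The second piece, reversed and followed by one upward step, lies in $\cA_{j-k+y+1}$. By Lemma \ref{l:basic}(ii) and (iii), the total weight of the initial parts is at most $C\tau\bar g^2$. This proves the claim.

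Choose $k$ with $g_k\ge\bar g/2$. The map $(S,S')\mapsto S\circ S'$ is injective when $S\in\cA_k$ and $S'$ is arbitrary. So \eqref{two} and \eqref{dom} give
$$
\chi\ge\tfrac12\,\bar g\,\chi\,e^{-C(1+\log\bar g)^{2H}}.
$$
Since $2H<1$, this forces $\bar g\le C$. Consequently
\begin{equation}\label{gammak}
\Gamma(P_k^*)\le C\quad\text{for all }k\in\mathcal K:=\{k\ge1:\ g_k\ge1/16\}.
\end{equation}

\textbf{Step III: Gluing at the maximum.}
Let $k,k'\in\mathcal K$, $S\in\cA_k$ and $S'\in\cA_{k'}$. The walk $S\circ S'^*$ attains its maximal height only at the junction. It therefore determines $k,k',S$ and $S'$. Using $w(S'^*)\ge c\,w(S')$ and \eqref{gammak}, we get as in \eqref{two}
$$
\chi\ge c\sum_{k,k'\in\mathcal K}g_k\,g_{k'}\,e^{-C\Gamma(P_k^*)-C\Gamma(P_{k'}^*)}\ge c|\mathcal K|^2 .
$$
Take $z=e^{-1/\tau}$. Then $|\mathcal K|\le C\sqrt\tau$ by \eqref{chi}. So there is an integer $1\le R\le C\sqrt\tau$ with $g_R<1/16$.

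Cut a walk in $\Omega_n$ each time its sup-distance from the previous cut, or from its start, reaches $R$. Every completed piece lies in one of $2d\le4$ symmetric copies of $\cA_R$, and these have total $w$-weight at most $1/4$. By \eqref{quasi}, the walks with at least $k=\lceil n/\tau\rceil$ cuts have $m$-weight at most
$$
z^{-n}\,4^{-k}\max_{j\le n}m_j\le(e/4)^{n/\tau}e^{o(n)} .
$$
All other walks are $(b,\tau)$-confined, with $b$ independent of $\tau$. This proves Proposition \ref{p:conf}. \qed

\section{Detection of confined walks}\label{s:detect}

We prove Proposition \ref{p:detect} with a version of Lacoin's quadratic test \cite{Lacoin}, applied to the signs $\eta$. Constants may depend on $b$, but not on the large integer $L$.

The scales are $\tau_j=4^j$ for $L<j\le2L$, and we put $T=4^{2L}$. At scale $\tau_j$ we use the dyadic boxes of duration $\tau_j$ and side $\sqrt{\tau_j}$. These are nested. Since $d\le2$, each contains at most $\tau_j^2$ points $v=(k,x)$. The cells of the test are the boxes of scale $T$. Define
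$$
\Phi(v,v')=\sum_j\tau_j^{-1}\one\{v\ne v'\text{ lie in the same box of scale }\tau_j\},
$$
and for each cell $B$ put $U_B=\sum_{v,v'\in B}\Phi(v,v')\,\eta_v\eta_{v'}$.

\textbf{Step I: The variance.}
If $\tau_j$ is the smallest scale at which $v$ and $v'$ share a box, then $\Phi(v,v')\le2/\tau_j$. With \eqref{mu}, this gives
$$
\sum_{v'}\Phi(v,v')^2\le4L,\qquad\sum_{v'}\Phi(v,v')\le2T,\qquad(\Phi\mu)_v:=\sum_{v'}\Phi(v,v')\mu_{v'}\le CL.
$$
Also $\sum_{v\in B}(\Phi\mu)_v\le2T\sum_{v\in B}\mu_v\le CT^2$. So under $\PP$ and under every $\PP_\omega$,
\begin{equation}\label{var}
\var U_B\le2\sum_{v,v'\in B}\Phi(v,v')^2+4\sum_{v\in B}(\Phi\mu)_v^2\le CT^2L.
\end{equation}

\textbf{Step II: The mean.}
Under $\PP$ the mean of $U_B$ is zero. Under $\PP_\omega$ it is at least $\mu_0^2E_B$, where $E_B$ is the sum of $\Phi(v,v')$ over the marks $v,v'$ of $\omega$ in $B$. There is at most one mark at each integer time, so $E_B\le TL$.

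Let $n\ge T$, and let $S\in\Omega_n$ be $(b,\tau_j)$-confined for every $j$. By \eqref{regular}, except with exponentially small probability the path $\omega=(S,u)$ has duration at most $Kn$ and between $cn$ and $n$ marks. Its graph then meets at most $C_3n/\tau_j$ boxes of scale $\tau_j$. By the Cauchy-Schwarz inequality, at least $cn\tau_j-n$ ordered pairs of distinct marks share such a box. Hence there is a constant $\delta>0$ such that, for large $L$,
$$
\sum_BE_B\ge\sum_j(cn-n/\tau_j)\ge2\delta nL.
$$
The graph meets at most $N=C_3n/T$ cells. Those with $E_B<\delta TL/C_3$ contribute at most $\delta nL$ to the sum. So at least $\delta n/T=\delta N/C_3$ of them satisfy $E_B\ge\delta TL/C_3$.

\textbf{Step III: The test.}
Flag $B$ if $U_B\ge\mu_0^2\delta TL/(2C_3)$. By \eqref{var} and Chebyshev's inequality, this test has level $\varepsilon^3=C/L$, and each cell found in Step II is flagged with $\PP_\omega$-probability at least $1-C/L$. Fix $L$ so large that this probability is at least $1/2$ and $C_1\varepsilon\le\delta/C_3$. Then $\omega$ is caught. This proves Proposition \ref{p:detect}, and completes the proof of Theorem \ref{t:main}(a). \qed

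\section{Localization}\label{s:loc}

We return to real time. On paths of duration $t$ from the origin, define the annealed measure and the polymer measure
$$
M_t(\mathrm d\omega)=e^{Q(\omega)/2-\lambda_1t}\,\bP(\mathrm d\omega),\qquad
\rho_t(\mathrm d\omega)=Z_t^{-1}e^{\cE(\omega)}\,\bP(\mathrm d\omega).
$$
Put $F(t)=\E\log\bar Z_t$. Fix $T>0$, and let $\tilde\cE$ be the energy in an independent copy of the noise. For a path $\omega$ of duration $s$, set
$$
R(\omega)=e^{-\lambda_1T}\,\bE^{\omega_s}\exp\bigl(\tilde\cE_T-I(\omega,X|_{[0,T]})\bigr).
$$

\begin{lem}\label{l:kahane}
For all $s\ge0$, we have $F(s+T)-F(s)\ge\E\log\int R\,\mathrm d\rho_s$.
\end{lem}

\begin{proof}
This is Kahane's comparison \cite{Kahane}. For a path cut at time $s$ into $\omega$ and $\omega'$, put $\cE'=\cE(\omega)+\tilde\cE(\omega')$. Its covariance $Q'$ satisfies $0\le Q'-Q\le\beta^2T^{2H}$. Let $\cE^\theta=\sqrt\theta\,\cE+\sqrt{1-\theta}\,\cE'$, with the two fields realized independently. Gaussian integration by parts gives
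$$
\frac{\mathrm d}{\mathrm d\theta}\,\E\log\int e^{\cE^\theta-\frac12\var\cE^\theta}\,\mathrm dM_{s+T}
=\frac12\,\E\iint(Q'-Q)\,\mathrm d\rho^\theta\,\mathrm d\rho^\theta\ge0,
$$
where $\rho^\theta$ is the associated Gibbs measure. At $\theta=1$ the integral is $\bar Z_{s+T}$. At $\theta=0$ it has the law of $\bar Z_s\int R\,\mathrm d\rho_s$, by \eqref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
As in \cite{Vargas}, we show that a spread-out solution grows at the annealed rate. Let $\rho_s(x)=u(s,x)/Z_s$ be the law of the endpoint under $\rho_s$, and let $A_s=\max_x\rho_s(x)$. Put $\zeta_x=\bE^xe^{\tilde\cE_T}/\E Z_T$ and $\zeta=\sum_x\rho_s(x)\zeta_x$. By \eqref{Ibound} and \eqref{fekete},
$$
\int R\,\mathrm d\rho_s\ge e^{-\beta^2T^{2H}/2}\,\zeta .
$$
The field $(\zeta_x)$ is stationary, has mean one, and is independent of $\rho_s$. Paths started at $0$ and $x$ have independent energies unless together they make at least $|x|$ jumps. By \eqref{Qbound}, the covariances of the field are therefore absolutely summable, and $\E(\zeta-1)^2\le C_T\,\E A_s$. Also $\E\zeta^{-2}\le\E\zeta_0^{-2}\le C_T$ by convexity.

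Since $\log\zeta\ge-|\zeta-1|/\zeta$, Lemma \ref{l:kahane} gives
$$
F(s+T)-F(s)\ge-\tfrac12\beta^2T^{2H}-C_T(\E A_s)^{1/2}.
$$
Average over $s\in[0,t]$, and use $F(t)/t\to\lambda_0-\lambda_1$. We find
$$
C_T\Bigl(\liminf_{t\to\infty}\frac1t\int_0^t\E A_s\,\mathrm ds\Bigr)^{1/2}\ge(\lambda_1-\lambda_0)T-\tfrac12\beta^2T^{2H}.
$$
By Theorem \ref{t:main}(a), the right side is positive for large $T$.
\end{proof}

\section{Fast diffusion}\label{s:fast}

In this section $\beta$ is small, and constants do not depend on it. Since $\kappa\beta^8=\kappa^{1-8H}$, Theorem \ref{t:rate} asserts that the gaps are of order $\beta^8$.

Let $\mathsf p_t$ be the heat kernel of $X$. Put $q_t(x)=M_t(X_t=x)$, and let $|q_t|\ge1$ be its total mass. By \eqref{cut}, $q_{s+t}\le q_s*q_t$. For any past $\omega$ and any starting point $y$,
\begin{equation}\label{iota}
M_t[I(\omega,y+X)]\le\iota_t:=\beta^2\int_0^tv^{2H-1}\|q_v\|_\infty|q_{t-v}|\,\mathrm dv .
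\end{equation}
So $\varphi_t(\omega,y):=M_t[e^{-I(\omega,y+X)}]$ lies between $|q_t|-\iota_t$ and $|q_t|$. Iterating gives $|q_{nt}|\ge(|q_t|-\iota_t)_+^n$. Since $|q_{nt}|=e^{o(n)}$, we conclude that
\begin{equation}\label{phi}
|q_t|\le1+\iota_t,\qquad|\varphi_t(\omega,y)-1|\le\iota_t.
\end{equation}

\begin{lem}\label{l:heat}
The following hold for sufficiently small $\beta$.
\begin{itemize}
\item[(i)] If $d\ge3$, then $\|q_t\|_\infty\le C(1+t)^{-5/4}$ and $\iota_t\le C\beta^2$ for all $t$.
\item[(ii)] If $d=1$ and $H<3/8$, there is $\delta=\delta(H)>0$ such that, for $t\le\beta^{-8-\delta}$,
$$
\|q_t\|_\infty\le\frac C{\sqrt{1+t}},\qquad\sum_xq_t(x)\cosh\frac x{\sqrt{1+t}}\le C,\qquad\iota_t\le\beta^\delta .
$$
If $H<1/4$, then moreover $\iota_t\le C\beta^2$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step I: Convolution powers.}
Fix $t_0\ge1$ such that $|\hat{\mathsf p}_{t_0}|\le1/2$ on $\Theta=[-\pi,\pi]^d\setminus(-1,1)^d$. For $s\ge t_0$, let $f=q_s/|q_s|$. We show that for $k\ge2$
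\begin{equation}\label{conv}
\|f^{*k}\|_\infty\le Ck^{-d/2}\|f\|_\infty,
\end{equation}
by the level set method of Hal\'asz \cite{Halasz}. Under $M_s$, condition on the path up to time $s-t_0$. By \eqref{Ibound} and \eqref{Qbound}, the law of the rest tends to $\bP$ in total variation as $\beta\to0$, uniformly in the past. So $|\hat f|^2<1/2$ on $\Theta$.

The function $\psi=(1-|\hat f|^2)^{1/2}$ is subadditive, because $\sqrt2\,\psi(\theta)=\|e^{i\theta\cdot(Y-Y')}-1\|_{\mathcal L^2}$ for independent $Y,Y'$ with law $f$. For $r\le r_0=2^{-1/2}$, the set $D_r=\{\theta\in[-\pi,\pi]^d:\psi(\theta)\le r\}$ lies in $(-1,1)^d$. By induction on $j$, the dilate $jD_r$ lies in $D_{jr}$ as long as $jr\le r_0$. Hence
$$
|D_r|\le Cr^d|D_{r_0}|\le Cr^d\int|\hat f|^2\le Cr^d\|f\|_\infty .
$$
Now \eqref{conv} follows from
$\int|\hat f|^k\le2^{1-k/2}\int|\hat f|^2+\int_{D_{r_0}}e^{-k\psi^2/2}$.

\textbf{Step II: Induction on scales.}
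Let $0<\delta\le1$ and $T_j=\beta^{-j\delta}$. For a large constant $A$, consider the statement
\begin{equation}\label{ind}
|q_t|\le A\quad\text{and}\quad\|q_t\|_\infty\le A^j(1+t)^{-d/2}\qquad\text{for }t\le T_j.
\end{equation}
It holds for $j=1$, since \eqref{Qbound} gives $q_t\le C\mathsf p_{t\exp(\beta^2/2)}$ for $t\le1/\beta$.

Suppose it holds for $j$, and that $\iota_t\le\beta^\delta$ for $t\le T_j$. Write $t\in(T_j,T_{j+1}]$ as $t=ks$, with $T_j/2\le s\le T_j$ and an integer $2\le k\le2\beta^{-\delta}$. By \eqref{phi},
\begin{equation}\label{step}
q_t\le|q_s|^kf^{*k}\le e^2f^{*k}.
\end{equation}
With \eqref{conv}, this proves \eqref{ind} for $j+1$. It remains to check the bound on $\iota_t$ at each stage.

If $d\ge3$, take $\delta=1$ and $\beta\le A^{-4}$. Then \eqref{ind} up to stage $j$ gives $\|q_t\|_\infty\le A(1+t)^{-5/4}$ for $t\le T_j$. So $\iota_t\le C\beta^2\le\beta$, with $C$ independent of $j$, and the induction never stops.

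If $d=1$, choose $\gamma\in(0,1/4)$ with $\gamma\ge2H-1/2$. Choose $\delta$, the reciprocal of an integer, so that $2-(8+\delta)\gamma>\delta$. We need only the stages $j\le8/\delta+1$, and at these
$$
\iota_t\le C\beta^2\int_0^tv^{2H-1}(1+v)^{-1/2}\,\mathrm dv\le C\beta^{2-(8+\delta)\gamma}\le\beta^\delta.
$$
The integral is bounded when $H<1/4$. Finally, let $B_j$ bound the sum with $\cosh$ for $t\le T_j$, so that $B_1\le C$. We have $\cosh(\theta y)-1\le\theta^2\cosh y$ for $|\theta|\le1$, and $(1+s)/(1+t)\le2/k$. By \eqref{step} and the symmetry of $f$, we may take $B_{j+1}=e^{2+2B_j}$.
\end{proof}

\begin{lem}\label{l:pair}
Fix $k\ge1$ and let $\hat M=M_T/|q_T|$. Suppose either that $d\ge3$ and $T$ is arbitrary, or that $d=1$, $H<1/4$ and $T=\delta_k\beta^{-8}$ with $\delta_k>0$ small enough. Then for small $\beta$
$$
\hat M^{\otimes2}\bigl[e^{kQ(X,X')}\bigr]\le C.
$$
\end{lem}

\begin{proof}
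Let $(\cF_t)$ be the filtration of the paths. The density of $\hat M$ with respect to $\bP$ on $\cF_t$ is a continuous process times $\varphi_{T-t}(X|_{[0,t]},X_t)$. By \eqref{phi}, Lemma \ref{l:heat} and Girsanov's theorem, the jumps in each direction have intensity $\frac1{2d}+O(\beta^2)$ under $\hat M$. By \eqref{cut} and \eqref{phi}, we also have
\begin{equation}\label{cond}
\hat M(X_{t+v}=x\mid\cF_t)\le C\|q_v\|_\infty .
\end{equation}
We use Khas'minskii's lemma in the following form. If $A$ is an adapted right-continuous increasing process with $A_0\le1$ and jumps at most $1$, and $E[A_T-A_t\mid\cF_t]\le D$ for all $t$, where $D\ge1$, then $Ee^{cA_T/D}\le C$.

\textbf{Case i) $d\ge3$.}
Let $A_t$ count the times $s\le t$ at which $X_s=X'_s$ and $s$ is an integer or a jump time of either path. Cut $[0,T]$ at the integers and at the jumps of $X$. By \eqref{kJ}, each interval contributes at most $\beta^2$ to $Q(X,X')$, and at most $0$ if the paths do not meet during it. So $Q(X,X')\le\beta^2A_T$. The intensities are bounded, and the right side of \eqref{cond} is at most $C(1+v)^{-5/4}$. Hence Khas'minskii's lemma applies with $D=C$, which proves the claim.

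\textbf{Case ii) $d=1$.}
Let $g_t=\bE[g_X\mid\cF_t]$, and define $g'_t$ likewise. The process $U_t=\langle g_t,g'_t\rangle$ is a martingale under $\bP^{\otimes2}$, and $Q(X,X')=\beta^2U_T$. If $X$ jumps from $y$ to $y+e$ at time $t$, then $U$ jumps by $\Psi_t^e(y)=\langle h(\cdot,\cdot-y),g'_t\rangle$, where
$$
h(t+v,x)=\one_{[0,T-t]}(v)\,\nabla\mathsf p_v(x),\qquad\nabla\mathsf p_v(x)=\mathsf p_v(x-e)-\mathsf p_v(x).
$$
The function $\Psi_t^e$ depends only on $X'$. For a differentiable family $f_v$ and $D\ge0$,
$$
\one_{[0,D]}(v)f_v=\one_{[0,D]}(v)f_D-\int_0^D\one_{[0,w]}(v)\,\partial_wf_w\,\mathrm dw .
$$
Apply this to $f=\nabla\mathsf p$, and use \eqref{kJ} and $\sum_xg'_t(s,x)\le1$. The standard bounds $\|\nabla\mathsf p_w\|_1\le C(1+w)^{-1/2}$ and $\|\partial_w\nabla\mathsf p_w\|_1\le C(1+w)^{-3/2}$ give, since $H<1/4$,
\begin{equation}\label{psi}
\sum_y|\Psi_t^e(y)|\le C+C\int_0^\infty w^{2H}(1+w)^{-3/2}\,\mathrm dw\le C.
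\end{equation}
Apply it also to $f=\mathsf p$, with $\|\mathsf p_w\|_2\le C(1+w)^{-1/4}$ and $\|\partial_w\mathsf p_w\|_2\le C(1+w)^{-5/4}$. This gives
$$
U_0^{1/2}\le C+C\int_0^\infty w^H(1+w)^{-5/4}\,\mathrm dw\le C.
$$

Let $A_t=\sum_e\int_0^t|\Psi_s^e(X_s)|\,\mathrm ds$, and define $A'_t$ by exchanging the two paths. Conditionally on $X'$, \eqref{cond} and \eqref{psi} allow $D=C\sqrt T$ in Khas'minskii's lemma. By symmetry and the Cauchy-Schwarz inequality,
\begin{equation}\label{khas}
\hat M^{\otimes2}\bigl[e^{c(A_T+A_T')/\sqrt T}\bigr]\le C.
\end{equation}
The martingale $U-U_0$ is the sum of its jumps, compensated at rate $1/2$ for each path and direction. Under $\hat M^{\otimes2}$ the true rate is $r=1/2+O(\beta^2)$. For $0\le\theta\le1$, \eqref{psi} gives
$r(e^{\theta\Psi}-1)-\theta\Psi/2\le C(\theta^2+\theta\beta^2)|\Psi|$. The exponential supermartingale therefore satisfies
$$
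\hat M^{\otimes2}\exp\bigl(\theta(U_T-U_0)-C(\theta^2+\theta\beta^2)(A_T+A'_T)\bigr)\le1 .
$$
Take $\theta=2k\beta^2$. If $\delta_k$ is small, then $C(\theta^2+\theta\beta^2)\le c/\sqrt T$. The Cauchy-Schwarz inequality and \eqref{khas} finish the proof.
\end{proof}

Let $p\ge2$. For $T$ as in Lemma \ref{l:pair} with $k=p^2$, H\"older's inequality gives
\begin{equation}\label{moments}
\E\bar Z_T^p=|q_T|^p\,\hat M^{\otimes p}\Bigl[\exp\sum_{i<j}Q(X^i,X^j)\Bigr]\le C_p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
We may assume $p\ge2$. Since \eqref{moments} holds for all $T$, we have $\lambda_p=\lambda_1$. The Paley-Zygmund inequality gives $\PP(\bar Z_T\ge1/2)\ge c$ for all $T$. So $\lambda_0=\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
\textbf{Step I: The upper bound.}
Let $H<1/4$. By \eqref{fekete} and \eqref{moments}, $\lambda_p-\lambda_1\le C_p\beta^8$ for $p\ge2$. To bound $\lambda_1-\lambda_0$ we use Talagrand's lower tail argument, as in \cite{CH}. Take $T=\delta_2\beta^{-8}$, and let $R=R(\omega)$ be as in Section \ref{s:loc}. Write $\nabla R$ for its Malliavin derivative. By \eqref{phi} and Lemma \ref{l:pair}, uniformly in $\omega$,
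$$
\E R\ge\tfrac12,\qquad\E R^2\le M_T^{\otimes2}[e^{Q}]\le C,\qquad\E\|\nabla R\|^2\le M_T^{\otimes2}[e^{2Q}]\le C,
$$
where $Q=Q(X,X')$. By the Paley-Zygmund and Markov inequalities, the event $\{R\ge1/4,\ \|\nabla\log R\|\le C\}$ has probability at least $c$. The function $\log R$ is convex in the noise. So it is at least $-\log4-Cr$ within Cameron-Martin distance $r$ of this event, and Gaussian isoperimetry gives $\E\log R\ge-C$. By Lemma \ref{l:kahane} and Jensen's inequality, $F(nT)\ge-Cn$. Hence $\lambda_1-\lambda_0\le C\beta^8$.

\textbf{Step II: The lower bound.}
Let $H<3/8$. Take $T=\lceil L\beta^{-4}\rceil^2$, with $L$ large and $\beta$ so small that $T\le\beta^{-8-\delta}$. Use cells of duration $T$ and side $\sqrt T$. Until we fix $L$, the constants do not depend on it.

Consider a path at its first visit to a site $y>0$. By symmetry, \eqref{iota} and \eqref{phi}, the continuations up to time $T$ that end at or above $y$ have weight at least $1/4$, while all continuations have weight at most $2$. So $M_T(\max X\ge y)\le8M_T(X_T\ge y)$. By Lemma \ref{l:heat}(ii),
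$$
M_T\bigl[e^{\max|X|/\sqrt T}\bigr]\le C.
$$
Cut a path of duration $nT$ into $n$ equal pieces, and use \eqref{cut} and Markov's inequality. Outside a set of $M_{nT}$-measure $e^{-n}$, the graph meets at most $N=C_4n$ cells.

Under $\bP$, a path of large duration $t$ has at least $ct$ marks, except with probability $e^{-ct}$. By \eqref{Qbound} and the Cauchy-Schwarz inequality, the exceptional set has $M_t$-measure at most $e^{-ct/4}$ for small $\beta$. A cell contains at most $T$ marks. So outside a set of $M_{nT}$-measure $2e^{-n}$, at least $c_2n$ cells contain at least $c_2T$ marks each.

Flag a cell if the sum of its $T^{3/2}$ signs is at least $c_2\mu_0T/2$. Since $\mu_0\ge c\beta^2$, Chebyshev's inequality shows that this test has level $C/(\beta^4\sqrt T)\le C/L$. By \eqref{mu}, each of the above cells is flagged with $\PP_\omega$-probability at least $1-C/L$. Now fix $L$ large. Lemma \ref{l:test} and $|q_{nT}|=e^{o(n)}$ give events $G_n$ with
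$$
\PP(G_n^c)+\E[\bar Z_{nT};G_n]\le e^{-cn}
$$
for large $n$, where $c$ does not depend on $\beta$. By Markov's inequality, $\lambda_1-\lambda_0\ge c/T$. Also
$1\le\E\bar Z_{nT}\le e^{-cn}+e^{-cn/2}\|\bar Z_{nT}\|_{\mathcal L^2}$,
so $\lambda_2-\lambda_1\ge c/(2T)$. The remaining gaps are bounded below by \eqref{convex}.
\end{proof}

\end{document}
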